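\documentclass[11pt,reqno]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\ep}{\varepsilon}

\title{A planar proof of transience for percolation on wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Angel, Benjamini, Berger and Peres
that supercritical percolation preserves the transience of a wedge in $\Z^3$.
The proof applies the two-dimensional Peierls argument on each of a family of
surfaces in the wedge, and averages over the surfaces. The profile of the
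wedge is only assumed to be monotone.
\end{abstract}

\section{Introduction}

Wedges interpolate between the recurrent lattice $\Z^2$ and the transient
lattice $\Z^3$. Given a positive nondecreasing function $h$ on
$\N=\{0,1,2,\dots\}$, the {\it wedge} with profile $h$ is
\[
\W_h=\{(x,y,z)\in\Z^3 : x\geq 0,\ |z|\leq h(x)\},
\]
with its nearest-neighbor edges. By a theorem of T.~Lyons \cite{Ly}, simple
random walk on $\W_h$ is transient exactly when
\begin{equation}\label{eq:lyons}
\sum_{j=1}^\infty\frac{1}{jh(j)}<\infty .
\end{equation}

For $\Z^3$ itself, transience passes to the supercritical percolation
cluster. This is due to Grimmett, Kesten and Zhang \cite{GKZ}; see also
\cite{BPP}. H\"aggstr\"om and Mossel \cite{HM} obtained the same conclusion
for wedges with $\sum_j 1/(j\sqrt{h(j)})<\infty$, and Angel, Benjamini,
Berger and Peres \cite[Theorem 1]{ABBP} obtained it for all transient wedges.
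We give a new proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $h$ be positive and nondecreasing, and consider bond percolation on
$\W_h$ with parameter $p\in(p_c(\Z^3),1]$. If \eqref{eq:lyons} holds, then
a.s.\ an infinite cluster exists and every infinite cluster is transient.
If \eqref{eq:lyons} fails, then $\W_h$ and all of its clusters are recurrent.
\end{thm}

Since $p_c(\W_h)\geq p_c(\Z^3)$, this covers the whole supercritical phase.
The case $p=1$ is Lyons' theorem, which we do not assume. The work lies in
the following statement about the half-wedge $\W_h^+=\W_h\cap\{z\geq0\}$.

\begin{thm}\label{thm:half}
If \eqref{eq:lyons} holds and $p>p_c(\Z^3)$, then the cluster of the origin
for $p$-percolation on $\W_h^+$ is transient with positive probability.
\end{thm}

The proof in \cite{ABBP} starts from a flow of finite energy that stays
logarithmically far from the boundary of the wedge, and reroutes it around
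the holes of the cluster. One must then show that the detours stay in the
wedge and do not overlap too much. This is done with the chemical distance
estimates of Antal and Pisztora \cite{AP} or, for $p$ near $1$, with the
connectivity of boundaries in $\Z^3$. Pete \cite{Pete} found a second proof,
under the additional hypothesis that $h(\delta x)\geq\gamma\delta h(x)$ for
some $\gamma>0$ and all $\delta\in[0,1]$. He derives an anchored isoperimetric
inequality for the wedge from entropy inequalities, transfers it to the
cluster by counting cutsets of the wedge, and applies Thomassen's criterion
\cite{Th}. Both papers reach all $p>p_c$ by block renormalization. The recent
general results on transience and isoperimetry of clusters \cite{DERST,DLRSV}
are for transitive graphs, and so do not include wedges.

Like Pete, we work with cuts, but we only count them in the plane. There, a
contour of length $n$ around the origin stays within distance $n$ of the
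origin. So if an edge at distance $r$ has weight $1/r$, then a contour that is
at least half open has open weight bounded below. We use this on each of the
surfaces $z\approx t\,h(x)$, $0\leq t<1$. An edge at distance $r$ lies on a
fraction of about $1/h(r)$ of them, so averaging over $t$ turns its weight
into $1/(rh(r))$. There are about $rh(r)$ such edges. Thus the averaged
weights are square summable precisely under \eqref{eq:lyons}, and transience
follows from the Cauchy--Schwarz inequality. Of the tools in the previous
paragraph, only the standard block estimate is used. The argument is specific
to wedges, and we do not reprove the results of \cite{ABBP} on other graphs.

The averaging is modeled on the method of random paths
\cite[Section 2.5]{LP}, with surfaces in place of paths. The contour estimate
is of the kind used to find many disjoint crossings of a square
\cite[Chapter 11]{Ke}.

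Section \ref{sec:half} contains the proof of Theorem \ref{thm:half}. In
Section \ref{sec:main} we deduce Theorem \ref{thm:main} by a zero-one law.

\section{Proof of Theorem \ref{thm:half}}\label{sec:half}

We begin with three lemmas. The first is the usual input of static
renormalization, and we quote it. It rests on the Grimmett--Marstrand
theorem; see \cite{Pi}, or \cite[Theorem 7.61 and Lemma 7.104]{Gr}. Distances
and diameters in $\Z^3$ are taken in the $\ell^\infty$ norm.

\begin{lemma}\label{lem:block}
Let $p>p_c(\Z^3)$. The probability that $p$-percolation on the box
$[-3N,3N]^3$ has two distinct clusters of diameter at least $N$ tends to $0$
as $N\to\infty$.
\end{lemma}

The second is a standard dual form of the flow criterion of \cite{Ly}. For a
set $S$ of vertices of a graph, $\partial S$ denotes the set of edges with
exactly one endpoint in $S$.

\begin{lemma}\label{lem:cut}
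Let $o$ be a vertex of a locally finite graph, and let $w\geq0$ be a function
on the edges with $\sum_e w(e)^2<\infty$. Suppose there is $c>0$ such that
$\sum_{e\in\partial S}w(e)\geq c$ for every finite $S\ni o$. Then the
component of $o$ is transient.
\end{lemma}

\begin{proof}
Let $f$ be a finitely supported function with $f(o)=1$, and let $df(e)$ be the
absolute difference of its values at the ends of $e$. Then
\[
c\leq\int_0^1\sum_{e\in\partial\{f>s\}}w(e)\,ds
\leq\sum_e w(e)\,df(e)\leq\|w\|_2\,\|df\|_2 .
\]
So $\|df\|_2$ is bounded away from $0$. By the Dirichlet principle
\cite[Chapter 2]{LP}, this is equivalent to transience.
\end{proof}

The third is the planar estimate. Give the quadrant $\N^2$ its
nearest-neighbor edges and graph distance, and write $|u|=i+j$ for $u=(i,j)$.
Suppose that each site is either {\it good} or {\it bad}. For
$A\subset\N^2$, let $A^*$ be the set of good sites of $A$ that have a good
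neighbor outside $A$.

\begin{lemma}\label{lem:plane}
There is an absolute constant $\ep>0$ for which the following holds. Suppose
that each site of $\N^2$ is bad with probability at most $\ep$, and that
sites at pairwise distances greater than $6$ have mutually independent states.
Then, with probability at least $1/2$,
\begin{equation}\label{eq:plane}
\sum_{u\in A^*}\frac{1}{|u|+1}\geq\frac18
\qquad\text{for every finite $A\subset\N^2$ containing $0$.}
\end{equation}
\end{lemma}

\begin{proof}
The {\it contour} of a finite connected set $K\ni0$ is the set of edges
joining $K$ to the infinite component of $\N^2\setminus K$. Suppose it has
$n$ edges. Every row and every column that meets $K$ contains one of them, so
\begin{equation}\label{eq:near}
|u|+1\leq n\qquad\text{for all }u\in K.
\end{equation}
By planar duality, a contour is the set of edges crossed by a self-avoiding
dual path from one axis to the other. By \eqref{eq:near} there are at most $n$
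choices for its first edge, so at most $n3^n$ contours have $n$ edges.

If more than half the edges of such a contour have a bad endpoint, then at
least $n/8$ of its at most $2n$ endpoints are bad. A ball of radius $6$ has at
most $85$ sites, so among these bad sites we can select at least $n/680$ at
pairwise distances greater than $6$. The probability that this happens for
some contour is therefore at most
\[
\sum_{n\geq1}n3^n\,2^{2n}\,\ep^{n/680},
\]
which is less than $1/2$ for small $\ep$.

Suppose it happens for no contour. Given $A$, let $K$ be the component of $0$
in $A$, and let $n$ be the size of its contour. Every edge of this contour
leaves $A$, and at least $n/2$ of them have two good endpoints. Hence
$|A^*\cap K|\geq n/8$, and \eqref{eq:near} gives \eqref{eq:plane}.
\end{proof}

We will apply Lemma \ref{lem:plane} to surfaces made of blocks. For integers
$N\geq1$ and $x_0\geq0$, to be fixed shortly, and for $v\in\Z^3$, put
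\[
B_r(v)=(x_0+3N,\,0,\,3N)+Nv+[-rN,rN]^3,\qquad r=1,2,3.
\]

\begin{defn}
For percolation on $\Z^3$, a vertex is {\bf long} if an open path joins it to
a vertex at distance $N$. A site $v\in\Z^3$ is {\bf good} if $B_1(v)$ contains
a long vertex, and any two long vertices of $B_2(v)$ are joined by an open
path in $B_3(v)$. For good $v$, let $\phi(v)$ be the lexicographically first
long vertex of $B_1(v)$.
\end{defn}

Whether $v$ is good depends only on the edges in $B_3(v)$. If $v,v'$ are at
distance $1$, then $B_1(v')\subset B_2(v)$. So, when both are good,
\begin{equation}\label{eq:link}
\text{an open path in $B_3(v)$ joins $\phi(v)$ to $\phi(v')$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:half}]
As $N\to\infty$, the box $B_1(v)$ meets an infinite cluster of $\Z^3$ with
probability tending to $1$. By this and Lemma \ref{lem:block}, we can fix $N$
so that each site is good with probability at least $1-\ep$. Since
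\eqref{eq:lyons} forces $h\to\infty$, we can then fix $x_0$ with
$h(x_0)\geq6N$. The following elementary claim is verified after the proof.

\begin{claim}\label{cl:g}
There is a function $g:\N\to\N$ with $g(0)=1$ and increments in $\{0,1\}$,
such that $6Ng(k)\leq h(x_0+k)$ for all $k$, and
$\sum_{k\geq0}\frac{1}{(k+1)g(k)}<\infty$.
\end{claim}

\noindent{\it The surfaces.}
For $t\in[0,1)$ define $\sigma_t:\N^2\to\Z^3$ by
\[
\sigma_t(i,j)=\bigl(i+j,\ i-j,\ \lfloor t\,g(i+j)\rfloor\bigr).
\]
Then $\sigma_t(0)=0$. Moreover $\sigma_t$ preserves distances, because
$\max(|a+b|,|a-b|)=|a|+|b|$ and the third coordinate changes by no more than
the first. Let $V=\bigcup_t\sigma_t(\N^2)$. If $v\in V$ has first coordinate
$k$, then every point $(x,y,z)$ of $B_3(v)$ satisfies $x\geq x_0+k$ and
\[
0\leq z\leq N(g(k)+5)\leq 6Ng(k)\leq h(x).
\]
Thus $B_3(v)\subset\W_h^+$ for all $v\in V$.

\medskip\noindent{\it The weights.}
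Exactly $(k+1)g(k)$ sites $v\in V$ have first coordinate $k$. Give each of
them the mass $m(v)=1/((k+1)g(k))$. Such a site equals $\sigma_t(u)$ for a
single $u$, which has $|u|=k$, and for $t$ in an interval of length $1/g(k)$.
Hence for every $D\subset V$,
\begin{equation}\label{eq:average}
\sum_{v\in D}m(v)=\int_0^1\sum_{u:\,\sigma_t(u)\in D}\frac{1}{|u|+1}\,dt .
\end{equation}
For an edge $e$, let $w(e)$ be the sum of $m(v)$ over those $v\in V$ for which
$B_3(v)$ contains $e$. An edge lies in at most $7^3$ of these boxes, and a box
has at most $3(6N+1)^3$ edges. So by Cauchy--Schwarz, for some $C=C(N)$,
\[
\sum_e w(e)^2\leq C\sum_{v\in V}m(v)^2
=C\sum_{k\geq0}\frac{1}{(k+1)g(k)}<\infty .
\]

\medskip\noindent{\it The cuts.}
For fixed $t$, declare $u\in\N^2$ good when $\sigma_t(u)$ is good. Sites at
distance greater than $6$ have disjoint boxes $B_3$, so Lemma \ref{lem:plane}
applies. Let $T$ be the random set of those $t$ for which \eqref{eq:plane}
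holds, and let $|T|$ be its Lebesgue measure. Each $\sigma_t(u)$ is a step
function of $t$, so Fubini's theorem applies and gives $\E|T|\geq1/2$. Hence
$|T|>0$ with positive probability. Fix such a configuration.

Taking $A=\{0\}$ in \eqref{eq:plane} shows that the site $0$ is good. We check
the hypothesis of Lemma \ref{lem:cut} for the open subgraph of $\W_h^+$, with
$o=\phi(0)$. Let $S\ni o$ be finite, so that $\partial S$ is the set of open
edges of $\W_h^+$ leaving $S$. Let $D$ be the set of $v\in V$ for which
$B_3(v)$ contains an edge of $\partial S$. For $t\in T$, the set
\[
A_t=\{u\in\N^2:\ \sigma_t(u)\text{ is good and }\phi(\sigma_t(u))\in S\}
\]
is finite and contains $0$. If $u\in A_t^*$, then by \eqref{eq:link} an open
path in $B_3(\sigma_t(u))$ starts in $S$ and ends outside $S$, so
$\sigma_t(u)\in D$. Now \eqref{eq:average} and \eqref{eq:plane} give
\[
\sum_{e\in\partial S}w(e)\ \geq\ \sum_{v\in D}m(v)
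\ \geq\ \int_T\sum_{u\in A_t^*}\frac{1}{|u|+1}\,dt\ \geq\ \frac{|T|}{8}.
\]
By Lemma \ref{lem:cut}, the cluster of $o$ in $\W_h^+$ is transient.

It follows that some fixed vertex of $\W_h^+$ has a transient cluster with
positive probability. This event is increasing, since a connected graph with a
transient subgraph is transient (Rayleigh monotonicity). By Harris'
inequality, with positive probability it occurs and a fixed path in $\W_h^+$
from that vertex to the origin is open as well.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:g}]
We cap the slope of the profile, as is also done in \cite{ABBP}. The function
$H(k)=\lfloor h(x_0+k)/(6N)\rfloor$ is nondecreasing and at least $1$, so
$H(k)\geq h(k)/(12N)$. Put $g(0)=1$ and $g(k)=\min(g(k-1)+1,H(k))$. Then
$g\leq H$, and the increments of $g$ are $0$ or $1$. For $k\geq1$, either
$g(j)=g(j-1)+1$ for all $j\in(k/2,k]$, or $g(j)=H(j)$ for one such $j$.
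Therefore
\[
\frac1{g(k)}\leq\frac2k+\frac{12N}{h(\lceil k/2\rceil)},
\]
and the series converges by \eqref{eq:lyons}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Suppose first that \eqref{eq:lyons} fails. The edges of $\W_h$ leaving the
finite sets $\W_h\cap\{x\leq j,\ |y|\leq j\}$, $j\geq1$, form disjoint cutsets
of size at most $(4j+3)(2h(j)+1)=O(jh(j))$. By the Nash-Williams criterion
\cite[Section 2.5]{LP}, $\W_h$ and all of its subgraphs are recurrent.

Now assume \eqref{eq:lyons}, and let $\delta>0$ be the probability in Theorem
\ref{thm:half}. That theorem settles the case $p=1$, so let $p<1$. The
existence of an infinite cluster is a tail event of positive probability, and
so holds a.s. Moreover, a.s.\ every infinite cluster has unbounded
$x$-coordinate. Indeed, $\W_h\cap\{x\leq n\}$ is the product of a finite graph
with the $y$-axis, so it is severed by closed edges at infinitely many
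positive and infinitely many negative values of $y$.

We show that a cluster gets a fresh chance to be transient at each new value
of $x$, in the manner of \cite{CCN}. Fix a vertex $a$, and let $n$ exceed its
$x$-coordinate. Let $\F_n$ be generated by the edges of $\W_h$ with an
endpoint in $\{x<n\}$, and let $E_n$ be the event that the cluster of $a$
meets the plane $x=n$. Stopping paths at their first visit to this plane shows
that $E_n\in\F_n$, and that on $E_n$ we can choose, $\F_n$-measurably, a vertex
$b=(n,y,z)$ of the cluster.

If $z\leq0$, then $b+\W_h^+\subset\W_h\cap\{x\geq n\}$, because $h$ is
nondecreasing. If $z>0$, the same holds with $\W_h^+$ replaced by its mirror
image $\W_h\cap\{z\leq0\}$. The edges of this copy of $\W_h^+$ are independent
of $\F_n$, so
\[
\P(\text{the cluster of $a$ is transient}\mid\F_n)\geq\delta
\qquad\text{on }E_n .
\]
By L\'evy's zero-one law, the left side converges a.s.\ to the indicator that
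the cluster of $a$ is transient. If that cluster is infinite, then a.s.\ all
the events $E_n$ occur, so the limit is $1$. Since there are countably many
vertices $a$, the theorem follows. \qed

\begin{remark}
Uniqueness of the infinite cluster was not needed, but under \eqref{eq:lyons}
the last step gives it too. By \cite[Lemma 7.78]{Gr}, there are $L$ and
$\eta>0$ such that, for every $r$, any two vertices of the slab
$[-r,r]^2\times[0,L]$ are connected inside it with probability at least
$\eta$. Let $h(n)\geq L$, and take vertices $(n,y,z)$ and $(n,y',z')$ of
$\W_h$. Inside $\W_h\cap\{x\geq n\}$, the first shares a horizontal slab with
$(n,y',z)$, and the second shares a vertical one. So they are connected there
with probability at least $\eta^2$, by Harris' inequality. By L\'evy's law,
any two clusters with unbounded $x$-coordinate a.s.\ coincide.
\end{remark}

\begin{thebibliography}{99}

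\bibitem{ABBP} O. Angel, I. Benjamini, N. Berger and Y. Peres,
Transience of percolation clusters on wedges.
{\it Electron. J. Probab.} {\bf 11} (2006), 655--669. arXiv:math/0206130.

\bibitem{AP} P. Antal and A. Pisztora,
On the chemical distance for supercritical Bernoulli percolation.
{\it Ann. Probab.} {\bf 24} (1996), 1036--1048.

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres,
Unpredictable paths and percolation.
{\it Ann. Probab.} {\bf 26} (1998), 1198--1211.

\bibitem{CCN} J. T. Chayes, L. Chayes and C. M. Newman,
Bernoulli percolation above threshold: an invasion percolation analysis.
{\it Ann. Probab.} {\bf 15} (1987), 1272--1287.

\bibitem{DERST} S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and
V. Tassion, Supercritical sharpness of percolation. arXiv:2603.03257 (2026).

\bibitem{DLRSV} S. Diskin, L. Lichev, R. Ramanan Radhakrishnan, B. Sudakov and
L. Verhoeven, Anchored isoperimetry in percolation. arXiv:2610.38941 (2026).

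\bibitem{Gr} G. Grimmett, {\it Percolation}, 2nd edition. Springer, 1999.

\bibitem{GKZ} G. Grimmett, H. Kesten and Y. Zhang,
Random walk on the infinite cluster of the percolation model.
{\it Probab. Theory Related Fields} {\bf 96} (1993), 33--44.

\bibitem{HM} O. H\"aggstr\"om and E. Mossel,
Nearest-neighbor walks with low predictability profile and percolation in
$2+\ep$ dimensions. {\it Ann. Probab.} {\bf 26} (1998), 1212--1231.

\bibitem{Ke} H. Kesten, {\it Percolation Theory for Mathematicians}.
Birkh\"auser, 1982.

\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{Ly} T. Lyons,
A simple criterion for transience of a reversible Markov chain.
{\it Ann. Probab.} {\bf 11} (1983), 393--402.

\bibitem{Pete} G. Pete,
A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster
repulsion. {\it Electron. Commun. Probab.} {\bf 13} (2008), 377--392.
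arXiv:math/0702474.

\bibitem{Pi} A. Pisztora,
Surface order large deviations for Ising, Potts and percolation models.
{\it Probab. Theory Related Fields} {\bf 104} (1996), 427--466.

\bibitem{Th} C. Thomassen,
Isoperimetric inequalities and transient random walks on graphs.
{\it Ann. Probab.} {\bf 20} (1992), 1592--1600.

\end{thebibliography}

\end{document}
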